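# A short proof of the sharp Wasserstein rate for the defocusing logarithmic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferriere proved that the rescaled density of a solution of the defocusing logarithmic Schrödinger equation converges to a Gaussian at the sharp rate $(\ln t)^{-1/2}$ in the distance $\mathcal W_1$, uniformly in the semiclassical parameter. We prove his theorem in full from one identity. Linear and quadratic test functions give the moment and energy estimates, and a solution of the backward heat equation gives the rate. No Fokker–Planck theory is used. We also deduce his theorem on the semiclassical limit.

## 1. Introduction

### 1.1 The theorem

Let $d\ge1$, $\lambda>0$, $\varepsilon>0$ and $\Sigma=\{f\in H^1(\mathbb R^d):|x|f\in L^2\}$. Consider
$$
i\varepsilon\,\partial_tu+\frac{\varepsilon^2}{2}\Delta u=\lambda u\ln|u|^2,\qquad u(0)=u_0\in\Sigma\setminus\{0\}. \tag{1}
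$$
Throughout, $C$ and the constants in $O(\cdot)$ depend only on $d$ and $\lambda$.

Define $\tau$ and $h$ for $t\ge0$ by
$$
\ddot\tau=\frac{2\lambda}{\tau},\qquad \tau(0)=1,\qquad\dot\tau(0)=0,\qquad h=\frac{\dot\tau}{\tau}.
$$
Multiplying by $\dot\tau$ and integrating gives $\dot\tau^2=4\lambda\ln\tau$. By convexity, $\tau(t)\ge1+(\tau(1)-1)t$ for $t\ge1$. Hence $1/\dot\tau(t)\le C/\sqrt{\ln t}$ for $t\ge2$, and $t/\tau(t)\to0$.

Define $v$ by
$$
u(t,x)=\frac{\|u_0\|_2}{\tau^{d/2}}\;v\Big(t,\frac x\tau\Big)\,e^{ih|x|^2/(2\varepsilon)}, \tag{2}
$$
and put $\rho=|v|^2$ and $\Gamma(y)=\pi^{-d/2}e^{-|y|^2}$. Both are probability densities. Set
$$
K=\frac{\varepsilon^2}{\tau^2}\|\nabla v\|_2^2,\qquad M=\int|y|^2\rho,\qquad E=K+M+\int\rho\,|\ln\rho|,
$$
$$
B=1+E(0),\qquad p=\varepsilon\operatorname{Im}\int\bar v(0)\nabla v(0),\qquad q=\int y\,\rho(0).
$$

**Theorem 1.** *For every $\varepsilon>0$ and $u_0\in\Sigma\setminus\{0\}$,*
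$$
\sup_{t\ge0}E(t)+\int_0^\infty hK\,dt\le CB, \tag{a}
$$
$$
\int y\,\rho(t)=\frac{pt+q}{\tau(t)}\qquad(t\ge0), \tag{b}
$$
$$
\Big|M(t)-\frac d2\Big|\le CB\,\frac{1+\dot\tau(t)}{\dot\tau(t)^2}\qquad(t>0), \tag{c}
$$
$$
\mathcal W_1(\rho(t),\Gamma)\le\frac{CB}{\dot\tau(t)}\qquad(t>0). \tag{d}
$$
*In particular, $\mathcal W_1(\rho(t),\Gamma)\le CB/\sqrt{\ln t}$ for $t\ge2$.*

This is the main theorem of Ferriere [F, Theorem 1.5], normalized to unit mass. His function $v_\varepsilon$ is $\pi^{d/4}v$, and his energy satisfies $|\pi^{-d/2}\tilde E_\varepsilon-E|\le\frac d2\ln\pi$. His bounds contain an unspecified continuous nondecreasing function of the initial energy, which here is affine. As he observed, (b) shows that the rate is sharp when $p\ne0$. His theorem on the semiclassical limit [F, Theorem 1.10] is Theorem 2 below.

### 1.2 Previous work

For $\varepsilon=1$, Carles and Gallagher [CG] introduced the rescaling (2). They proved the energy bounds, the convergence of the moments, and the weak $L^1$ convergence $\rho(t)\rightharpoonup\Gamma$. The last proof is by compactness and gives no rate.

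The rate and its uniformity in $\varepsilon$ are due to Ferriere. His proof [F, §4] has four stages:

1. Eliminate the momentum and change time, obtaining a Fokker–Planck equation with four source terms, one of which is a time derivative.
2. Prove a family of Duhamel estimates for the Fokker–Planck semigroup in negative and weighted Sobolev norms.
3. Expand the density into eight terms, and split one of them into three with an optimized time cutoff.
4. Pair the terms with a regularized Lipschitz function, using $\mathcal W_2$ contraction for the leading term.

To my knowledge this is the only existing proof. The recent work of Carles, Chauleur and Ferriere [CCF1] quotes the result and reuses its duality and regularization techniques; see their 2026 account [CCF2, §5].

### 1.3 What is new

The contribution is the proof of (d). We keep the momentum and add it to the tested density as a corrector. The large terms then cancel exactly (Lemma 4), and what remains is bounded by the dissipation in (a) and three elementary integrals. Sections 3 and 4.3 replace all four stages above. The same identity gives (a)–(c).

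Several ideas are borrowed. The balance laws and the energy argument for (a)–(c) come from [CG]; we prove them again for completeness. Duality, with smoothing at scale $1/\dot\tau$, is already used in [F]. Adding a corrector is in the spirit of the perturbed test function method [E]. Interpolating with a backward heat flow is a form of Lindeberg's method for the central limit theorem; compare [Bo].

### 1.4 What is assumed

No result of [F] is used. The only fact about (1) that we quote is its Cauchy theory.

**Cauchy theory** ([CG, Theorem 1.5 and §2.1], applied to $u(\varepsilon t,\varepsilon x)$). *Problem (1) has a unique solution $u\in L^\infty_{\rm loc}(\mathbb R;\Sigma)$. It satisfies $u\in C(\mathbb R;L^2)$ and $u\ln|u|^2\in L^\infty_{\rm loc}(\mathbb R;L^2)$. The mass $\|u\|_2^2$ and the energy $\frac{\varepsilon^2}2\|\nabla u\|_2^2+\lambda\int|u|^2\ln|u|^2$ are constant.*

The function $v$ inherits this regularity. In particular, it is weakly continuous in $\Sigma$. We also use the Kantorovich–Rubinstein formula [V]:
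$$
\mathcal W_1(\mu,\nu)=\sup\Big\{\int\Phi\,d(\mu-\nu):\operatorname{Lip}\Phi\le1\Big\}.
$$

## 2. The balance laws

This section records the usual local laws for mass and momentum, and justifies them at the available regularity. Put
$$
m=\frac\varepsilon\tau\operatorname{Im}(\bar v\nabla v),\qquad S=\frac{\varepsilon^2}{\tau^2}\operatorname{Re}(\nabla v\otimes\nabla\bar v).
$$
By Cauchy–Schwarz,
$$
\int|m|\le\sqrt K,\qquad\int|y||m|\le\sqrt{MK},\qquad\int|S|\le\int\operatorname{tr}S=K. \tag{3}
$$

**Lemma 3.** *Let $\varphi$ be a smooth function and $X$ a smooth vector field on $[0,T]\times\mathbb R^d$. Suppose that $\varphi,\partial_t\varphi$ grow at most quadratically in $y$, that $\nabla\varphi,X,\partial_tX$ grow at most linearly, and that $\nabla^kX$ is bounded for $k=1,2,3$. Then $\int\varphi\rho$ and $\int X\cdot m$ are Lipschitz in $t$, and*
$$
\frac d{dt}\int\varphi\rho=\int\partial_t\varphi\,\rho+\frac1\tau\int\nabla\varphi\cdot m, \tag{4}
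$$
$$
\begin{aligned}
\frac d{dt}\int X\cdot m={}&\int(\partial_tX-hX)\cdot m+\frac\lambda\tau\int(\operatorname{div}X-2y\cdot X)\rho\\
&+\frac1\tau\int\nabla X:S-\frac{\varepsilon^2}{4\tau^3}\int\rho\,\Delta\operatorname{div}X .
\end{aligned}\tag{5}
$$

*Proof.* Substituting (2) into (1) gives
$$
i\varepsilon\partial_tv+\frac{\varepsilon^2}{2\tau^2}\Delta v=N,\qquad N=Vv,\qquad V=\lambda(\ln\rho+|y|^2)+c(t),
$$
with $c(t)$ real. For a solution with any source $N$, both smooth in $y$, the product rule gives
$$
\partial_t\rho+\frac1\tau\operatorname{div}m=\frac2\varepsilon\operatorname{Im}(\bar vN),
$$
$$
\partial_t(\tau m)+\operatorname{div}S-\frac{\varepsilon^2}{4\tau^2}\nabla\Delta\rho=2\operatorname{Re}(\bar N\nabla v)-\nabla\operatorname{Re}(\bar vN).
$$
In our case $v$, $\nabla v$ and $N$ are locally square integrable. Mollifying $v$ and $N$ in $y$ and passing to the limit shows that both identities hold in distributions.

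The first right-hand side vanishes. The second is
$$
V\nabla\rho-\nabla(V\rho)=-\lambda\nabla\rho-2\lambda y\rho .
$$
Here we used $\nabla(\rho\ln\rho)=(1+\ln\rho)\nabla\rho$. This follows by truncating the logarithm and using dominated convergence, since $|\ln\rho\,\nabla\rho|\le2|v\ln\rho||\nabla v|\in L^1$.

Now test the two laws with $\chi(y/R)\varphi$ and $\chi(y/R)X/\tau$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The integrated identities hold between any two times, because $v$ is continuous in $L^2$ and weakly continuous in $H^1$. Let $R\to\infty$. Dominated convergence applies by (3), since $M$ and $K$ are bounded on $[0,T]$. ∎

## 3. The identity

Let $\psi(t,\xi)$ be smooth on $[0,T]\times\mathbb R^d$, and suppose that each $\xi$-derivative of order at least two of $\psi$ and of $\partial_t\psi$ is bounded. Define
$$
F_\psi(t)=\int\big(\psi\,\rho+\nabla\psi\cdot m\big)\,dy .
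$$
**In all integrals, $\psi$ is first differentiated in its own variables and then evaluated at $(t,\dot\tau(t)y)$.**

To see where this comes from, note that the local velocity of $u$ at $x=\tau y$ is $\dot\tau y+m/\rho$. Thus $F_\psi$ is the mean of $\psi(t,\text{velocity})$, expanded to first order in $m/\rho$.

**Lemma 4.** *The function $F_\psi$ is Lipschitz on $[0,T]$, and*
$$
\begin{aligned}
F_\psi'={}&\int(\partial_t\psi+\lambda h\Delta\psi)\rho+\int\nabla\partial_t\psi\cdot m\\
&+\int\nabla^2\psi:(\ddot\tau\,y\otimes m+hS)-\frac{\varepsilon^2h^3}4\int\rho\,\Delta^2\psi .
\end{aligned}\tag{6}
$$

*Proof.* Let $D=\int\nabla\psi\cdot(\ddot\tau\,y\rho+hm)$. Formula (4) with $\varphi=\psi(t,\dot\tau y)$ reads
$$
\frac d{dt}\int\psi\rho=\int\partial_t\psi\,\rho+D .
$$
Since $2\lambda/\tau=\ddot\tau$, formula (5) with $X=(\nabla\psi)(t,\dot\tau y)$ reads
$$
\begin{aligned}
\frac d{dt}\int\nabla\psi\cdot m={}&-D+\lambda h\int\rho\,\Delta\psi+\int\nabla\partial_t\psi\cdot m\\
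&+\int\nabla^2\psi:(\ddot\tau\,y\otimes m+hS)-\frac{\varepsilon^2h^3}4\int\rho\,\Delta^2\psi .
\end{aligned}
$$
Add the two formulas. ∎

## 4. Proof of Theorem 1

### 4.1 Linear test functions: proof of (b)

For $\psi=\xi_j$ the right side of (6) vanishes. So $\dot\tau\int y\rho+\int m$ keeps its initial value $p$. By (4), this quantity is the derivative of $\tau\int y\rho$. This proves (b).

### 4.2 A quadratic test function: proof of (a) and (c)

Take $\psi=|\xi|^2/2$ and write
$$
Q=F_\psi=\frac{\dot\tau^2}2M+\dot\tau\int y\cdot m .
$$
By (4), $\ddot\tau\int y\cdot m=\lambda M'$. So (6) reads $Q'=\lambda dh+\lambda M'+hK$. Since $Q(0)=0$,
$$
Q(t)-\lambda d\ln\tau(t)=\lambda M(t)-\lambda M(0)+\int_0^thK . \tag{7}
$$
By (2),
$$
\frac{\varepsilon^2\|\nabla u\|_2^2}{\|u_0\|_2^2}=\Big\|\frac\varepsilon\tau\nabla v+i\dot\tau yv\Big\|_2^2=K+2Q .
$$
Conservation of energy therefore says that
$$
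\frac K2+\lambda\int\rho\ln\rho+Q-\lambda d\ln\tau=e_0, \tag{8}
$$
where $e_0$ is constant. Evaluating at $t=0$ gives $|e_0|\le CB$. Combining (7) and (8),
$$
\frac K2+\lambda M+\lambda\int\rho\ln\rho+\int_0^thK=e_0+\lambda M(0)\le CB . \tag{9}
$$
The inequality $\rho\ln(g/\rho)\le g$, with $g=e^{-|y|^2/4}$, bounds the negative part of the entropy:
$$
(\rho\ln\rho)_-\le\tfrac14|y|^2\rho+e^{-|y|^2/4}. \tag{10}
$$
Thus $\int\rho\ln\rho\ge\int\rho|\ln\rho|-M/2-C$, and (9) gives (a).

Since $\lambda\ln\tau=\dot\tau^2/4$, (8) and (a) give
$$
\Big|\frac{\dot\tau^2}2\Big(M-\frac d2\Big)+\dot\tau\int y\cdot m\Big|\le CB .
$$
By (3) and (a), $|\int y\cdot m|\le CB$. This proves (c).

### 4.3 A backward heat flow: proof of (d)

Let $f$ be $1$-Lipschitz. The heat semigroup
$$
P_rf(\xi)=e^{r\Delta}f(\xi)=\int f(\xi+2\sqrt r\,z)\,\Gamma(z)\,dz
$$
satisfies
$$
\|P_rf-f\|_\infty\le C\sqrt r,\qquad\|\nabla^kP_rf\|_\infty\le C_k\,r^{-(k-1)/2}\quad(k\ge1). \tag{11}
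$$
For the second bound, put one derivative on $f$ and the others on the Gaussian.

Fix $T>0$, put $a=\dot\tau(T)$, and choose
$$
\psi(t,\cdot)=P_{r(t)}f,\qquad r(t)=B+\frac{a^2-\dot\tau(t)^2}4\qquad(0\le t\le T).
$$
Then $r\ge B\ge1$ and $\dot r=-\lambda h$. Hence $\partial_t\psi=-\lambda h\Delta\psi$, and the first term of (6) vanishes. By (3) and (11),
$$
|F_\psi'|\le C\Big(\frac{h\sqrt K}r+\frac{\ddot\tau\sqrt{MK}}{\sqrt r}+\frac{hK}{\sqrt r}+\frac{\varepsilon^2h^3}{r^{3/2}}\Big).
$$
We have $\sqrt K/r\le K+r^{-2}$, and $\sqrt{MK}\le CB$ by (a). Also $\varepsilon\le B$, by the uncertainty principle at $t=0$:
$$
d\,\varepsilon=-2\varepsilon\operatorname{Re}\int\bar v(0)\,y\cdot\nabla v(0)\le M(0)+K(0).
$$
Therefore
$$
|F_\psi'|\le C\Big(hK+\frac h{r^2}+B\frac{\ddot\tau}{\sqrt r}+Bh^3\Big).
$$
The integral of $hK$ is at most $CB$ by (a). The other three integrals are elementary:
$$
\int_0^T\frac h{r^2}\,dt=\frac1\lambda\Big[\frac1r\Big]_0^T\le\frac1\lambda,\qquad
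\int_0^T\frac{\ddot\tau}{\sqrt r}\,dt\le\int_0^a\frac{2\,ds}{\sqrt{a^2-s^2}}=\pi,
$$
$$
\int_0^\infty h^3\,dt=\int_1^\infty\frac{4\lambda\ln\tau}{\tau^3}\,d\tau=\lambda .
$$
Hence $|F_\psi(T)-F_\psi(0)|\le CB$.

At both endpoints the corrector satisfies $|\int\nabla\psi\cdot m|\le\sqrt K\le C\sqrt B$. Using $r(T)=B$, $\dot\tau(0)=0$ and (11), we obtain
$$
F_\psi(T)=\int(P_Bf)(ay)\,\rho(T,y)\,dy+O(\sqrt B)=\int f(ay)\,\rho(T,y)\,dy+O(\sqrt B),
$$
$$
F_\psi(0)=(P_{a^2/4}P_Bf)(0)+O(\sqrt B)=\int f(ay)\,\Gamma(y)\,dy+O(\sqrt B).
$$
Consequently
$$
\Big|\int f(ay)\,\big(\rho(T,y)-\Gamma(y)\big)\,dy\Big|\le CB .
$$
Given a $1$-Lipschitz function $\Phi$, take $f=a\Phi(\cdot/a)$. This gives $\mathcal W_1(\rho(T),\Gamma)\le CB/a$, which is (d). Theorem 1 is proved. ∎

## 5. The semiclassical limit

Since Theorem 1 is uniform in $\varepsilon$, the semiclassical statement follows by compactness. No equation for the limit is needed.

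The Wigner transform of $f\in L^2$ is
$$
W_\varepsilon[f](y,\eta)=(2\pi)^{-d}\int e^{-i\eta\cdot z}f\Big(y+\frac{\varepsilon z}2\Big)\bar f\Big(y-\frac{\varepsilon z}2\Big)\,dz .
$$
Let $\mathcal A$ be the separable Banach space of functions $\phi\in C_0(\mathbb R^{2d})$ whose partial Fourier transform $\mathcal F_\eta\phi(y,z)$ lies in $L^1_z(C_{0,y})$, with the corresponding norm. Put
$$
g_\varepsilon(y)=(\pi\varepsilon)^{-d/2}e^{-|y|^2/\varepsilon},\qquad G_\varepsilon(y,\eta)=g_\varepsilon(y)g_\varepsilon(\eta).
$$
We use the following standard facts [LP, §III], in which $\|f\|_2=1$ and $\hat f$ is the unitary Fourier transform.

* **(W1)** $\|W_\varepsilon[f]\|_{\mathcal A'}\le C$. For each $\phi\in\mathcal A$, $\phi*G_\varepsilon\to\phi$ in $\mathcal A$ as $\varepsilon\to0$.
* **(W2)** The Husimi transform $W_\varepsilon[f]*G_\varepsilon$ is a probability density. Its marginals are $|f|^2*g_\varepsilon$ and $\big(\varepsilon^{-d}|\hat f(\cdot/\varepsilon)|^2\big)*g_\varepsilon$.

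We now mark dependence on $\varepsilon$ by a superscript. Let $\mathcal P_1$ be the space of probability measures with finite first moment, with the metric $\mathcal W_1$. Put $\Theta_t(y,\eta)=(\tau y,\ \dot\tau y+\eta/\tau)$.

**Theorem 2.** *Suppose that $\|u_0^\varepsilon\|_2$ is bounded for $0<\varepsilon\le1$ and that $B_*=\sup_{0<\varepsilon\le1}B^\varepsilon<\infty$. Along some sequence $\varepsilon\to0$, the triple $(\|u_0^\varepsilon\|_2,p^\varepsilon,q^\varepsilon)$ has a limit $(\kappa,p^0,q^0)$, and the following statements hold.*

*(i) $\rho^\varepsilon\to\rho^0$ in $C([0,T];\mathcal P_1)$ for every $T$. Each $\rho^0(t)$, $t\ge0$, is a probability density with*
$$
\int(|y|^2+|\ln\rho^0(t)|)\,\rho^0(t)\le CB_*,\qquad\int y\,\rho^0(t)=\frac{p^0t+q^0}{\tau(t)} .
$$
*For $t\ge2$, $\mathcal W_1(\rho^0(t),\Gamma)\le CB_*/\sqrt{\ln t}$.*

*(ii) There is a measurable family of probability measures $\mu_t$ on $\mathbb R^{2d}$ such that, against every test function in $L^1((0,\infty);\mathcal A)$,*
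$$
W_\varepsilon[v^\varepsilon(t)]\rightharpoonup\mu_t,\qquad W_\varepsilon[u^\varepsilon(t)]\rightharpoonup\kappa^2(\Theta_t)_\#\mu_t .
$$
*In particular, both converge weakly-$*$ in $L^s_{\rm loc}((0,\infty);\mathcal A')$ for $1\le s<\infty$.*

*(iii) For almost every $t$, the $y$-marginal of $\mu_t$ is $\rho^0(t)$. The function $K^0(t)=\tau^{-2}\int|\eta|^2\,d\mu_t$ satisfies*
$$
\operatorname*{ess\,sup}_{t>0}K^0(t)+\int_0^\infty hK^0\,dt\le CB_* .
$$

*Proof.* We have $|p^\varepsilon|,|q^\varepsilon|\le\sqrt{B_*}$, so the triple converges along a sequence.

**Densities.** By (3), (4) and (a),
$$
\mathcal W_1(\rho^\varepsilon(t),\rho^\varepsilon(t'))\le C\sqrt{B_*}\,|t-t'| .
$$
Sets with bounded second moments are relatively compact in $\mathcal P_1$. The Arzelà–Ascoli theorem and a diagonal extraction give the limit $\rho^0$, and (b) and (d) pass to this limit.

For fixed $t$, (a) and the Dunford–Pettis theorem show that the convergence is also weak in $L^1$. The convex functionals $\int|y|^2\rho$ and $\int(\rho\ln\rho)_+$ are weakly lower semicontinuous, and (10) controls $(\rho\ln\rho)_-$. This proves (i).

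**The Wigner limit of $v^\varepsilon$.** Let $H^\varepsilon(t)=W_\varepsilon[v^\varepsilon(t)]*G_\varepsilon$. By (W2),
$$
\iint|y|^2H^\varepsilon=M^\varepsilon+\frac{d\varepsilon}2,\qquad\iint|\eta|^2H^\varepsilon=\tau^2K^\varepsilon+\frac{d\varepsilon}2 . \tag{12}
$$
So the measures $H^\varepsilon\,dt\,dy\,d\eta$ are tight on each $[0,T]\times\mathbb R^{2d}$. After a further diagonal extraction they converge narrowly on each of these sets. By (W2) and (i), the limit has $(t,y)$-marginal $\rho^0\,dt\,dy$. It therefore disintegrates as $dt\,\mu_t$, where $\mu_t$ has $y$-marginal $\rho^0(t)$ for almost every $t$.

For $0\le\theta\in C_c(0,\infty)$, (12) and lower semicontinuity give
$$
\int\theta K^0\,dt\le\liminf_{\varepsilon\to0}\int\theta K^\varepsilon\,dt .
$$
By (a), $K^0\le CB_*$ almost everywhere. Letting $\theta\uparrow h$ gives $\int hK^0\le CB_*$. This proves (iii).

For $\phi\in\mathcal A$, (W1) gives, uniformly in $t$,
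$$
|\langle W_\varepsilon[v^\varepsilon(t)]-H^\varepsilon(t),\phi\rangle|\le C\|\phi-\phi*G_\varepsilon\|_{\mathcal A}\to0 .
$$
So the first limit in (ii) holds against products $\theta(t)\phi(y,\eta)$ with $\theta\in C_c(0,\infty)$. These span a dense subspace of $L^1((0,\infty);\mathcal A)$. The uniform bound in (W1) extends the convergence to the whole space.

**The Wigner limit of $u^\varepsilon$.** Substituting (2) into the Wigner transform gives
$$
W_\varepsilon[u^\varepsilon(t)](x,\xi)=\|u_0^\varepsilon\|_2^2\;W_\varepsilon[v^\varepsilon(t)]\Big(\frac x\tau,\ \tau\xi-\dot\tau x\Big).
$$
The argument on the right is $\Theta_t^{-1}(x,\xi)$, and $\Theta_t$ has Jacobian $1$. Moreover,
$$
\mathcal F_\eta(\phi\circ\Theta_t)(y,z)=\tau^de^{i\tau\dot\tau\,y\cdot z}\,(\mathcal F_\eta\phi)(\tau y,\tau z).
$$
Thus $\phi\mapsto\phi\circ\Theta_t$ is an isometry of $\mathcal A$, strongly continuous in $t$, and it preserves $L^1((0,\infty);\mathcal A)$. The second limit in (ii) now follows from the first. ∎
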